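\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Weyl}{Weyl}

\begin{document}

\title[Canonical covers that deform to birational morphisms]{Canonical covers of surfaces of minimal degree\\ that deform to birational morphisms}
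\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical morphism of a hyperelliptic curve of genus at least $3$ covers a curve of minimal degree, and it becomes birational after a general deformation. We determine the degrees in which surfaces behave in this way. Canonical covers of degree $n$ of surfaces of minimal degree that deform to birational morphisms exist with arbitrarily large geometric genus if and only if $n=4$, $6$ or $8$. The same phenomenon occurs in every dimension $d$, in degree $(d+1)!$. We also describe all quadruple and sextuple canonical covers of surfaces of minimal degree with large geometric genus, with no Galois hypothesis. As an application, infinitely many moduli spaces on the line $K^2=4p_g-8$ have two irreducible components that meet, such that the general canonical morphism is birational on one and not on the other.
\end{abstract}

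\maketitle

\section{Introduction}

Canonical covers of surfaces of minimal degree are the two-dimensional counterpart of hyperelliptic curves. Bangere, Gallego, Mukherjee and Raychaudhury ask in \cite[Question 1.1]{BGMR} whether the degree of such a cover can change under deformation, as it does for curves. Double covers keep their degree, by Horikawa \cite{Ho}, and triple covers have $p_g\le5$ (see \cite{Ko}). In \cite{BGMR} it is shown that the degree drops from $4$ to $2$ for several families of irregular quadruple Galois covers of smooth scrolls. It is also shown there that it never drops to $1$ for these covers, which the authors point out as a difference from the case of curves. This leaves open the strongest form of their question.

\begin{question}\label{question}
For which $n\ge 2$ are there canonical covers of degree $n$ of surfaces of minimal degree, with arbitrarily large geometric genus, that deform to birational morphisms?
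\end{question}

Birational deformations are known for certain covers of other surfaces; see \cite{GGP} and the references in \cite{BGMR}. To our knowledge, no value of $n$ as in Question~\ref{question} was known. We find all of them.

\subsection{Statements of the main results}

\begin{main}\label{A}
If a canonical cover of degree $n\geq2$ of a surface of minimal degree has $p_g\ge30$ and deforms to a birational morphism, then $n=4$, $6$ or $8$. Conversely, for each row of Table~\ref{table} there is a canonical cover $\varphi:X\to Y$, with the stated invariants, that deforms to a birational morphism.
\end{main}

\begin{table}[h]
\caption{Canonical covers that deform to birational morphisms}\label{table}
\begin{tabular}{c|c|c|c|c|c}
\hline
$n$ & $Y$ & $p_g$ & $q$ & $K^2$ & Description of $X$\\
\hline\hline
$4$ & $\mathbb F_0$ & $2k+2\ \ (k\ge1)$ & $0$ & $8k$ & Galois cover with group $\mathbb Z_2^{\oplus2}$\\
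\hline
$6$ & smooth scroll & $3m-2\ \ (m\ge3)$ & $2$ & $18m-24$ & smooth divisor in $A\times\PP^1$, $A$ abelian\\
\hline
$8$ & $\mathbb F_1$ & $2k+1\ \ (k\ge6)$ & $0$ & $16k-8$ & Galois cover with group $\mathbb Z_2^{\oplus3}$\\
\hline
\end{tabular}
\end{table}

In the last row we obtain more: the canonical degrees $8$, $4$, $2$ and $1$ all occur in a single three-parameter family (Theorem~\ref{twist}). The second row is the case $d=2$ of the next theorem, whose case $d=1$ gives hyperelliptic curves.

\begin{main}\label{B}
Let $d\ge1$ and $m\ge3$. There is a smooth projective variety of dimension $d$ with $p_g=(d+1)(m-1)+1$ whose canonical map is a finite morphism of degree $(d+1)!$ onto a smooth rational normal scroll and deforms to a birational morphism.
\end{main}

The surfaces of Table~\ref{table} belong to known families; their deformations are what is new. The first row consists of special members of a family of Gallego and Purnaprajna \cite{GP2}. The second appears in \cite[\S4.1]{MP} and comes from Beauville's construction by generating pairs (see \cite{CPT}). The third consists of special members of a family of Nguyen Bin \cite{Bin}.

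\subsection{Classification of quadruple and sextuple covers}
Quadruple Galois canonical covers of smooth surfaces of minimal degree were classified in \cite{GP2}. Abelian ones of degree at most $8$ were classified by Doroth\'ee and Gallego \cite{DG}. For large $p_g$ and $n<8$ we remove the hypothesis on the group.

\begin{main}\label{C}
Let $\varphi:X\to Y$ be a canonical cover of degree $n$ of a surface of minimal degree.
\begin{enumerate}
\item Let $n=4$ and $p_g\ge30$. Then either $X$ is a Galois cover of type $(2)_m$ or $(3)_m$ of \cite[Theorem 1.3]{BGMR}, or $q\le1$ and $X$ is given by the equations of Proposition~\ref{quadruple}. In particular, $\varphi$ is a composition of two double covers.
\item Let $n=6$ and $p_g\ge44$. Then $q\le2$, and one of the following holds.
\begin{enumerate}
\item $\varphi$ is a double cover followed by a triple cover.
\item $X$ is a Cartier divisor in a projective Gorenstein threefold $V$ fibred over $\PP^1$, and $\omega_V$ is the pullback of $\OO_{\PP^1}(-q)$. The general fibre of $V$ is an abelian surface, on which $X$ cuts a polarization of type $(1,3)$. If $q=2$, then $V=A\times\PP^1$.
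\end{enumerate}
\end{enumerate}
\end{main}

Part (1) shows that the quadruple covers of Table~\ref{table} have to be special, and this has a consequence for moduli.

\begin{main}\label{D}
Let $p_g\ge30$.
\begin{enumerate}
\item No irregular quadruple canonical cover of a surface of minimal degree deforms to a birational morphism.
\item If $p_g$ is even, the moduli space of surfaces with $q=0$ and $K^2=4p_g-8$ has two irreducible components that meet at a quadruple Galois canonical cover of $\mathbb F_0$. The general canonical morphism is birational on one of them and is not birational on the other.
\end{enumerate}
\end{main}

Thus $6$ is the least degree in which Question~\ref{question} has a positive answer for irregular surfaces. Moduli spaces on the line $K^2=4p_g-8$ with components of both kinds were exhibited, for $q=1$, in \cite[\S4.4]{BGMR}. The point of (2) is that the components intersect.

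\subsection{Brief sketch of the arguments}
In degrees $4$ and $8$ we start from one fibred surface with an involution $\iota$ of its fibres. We deform the surface so that $\iota$ survives locally over the base but acquires monodromy. We then twist by $\iota$ along $2k$ fibres. On the initial surface, the twist increases the degree of only two summands of the direct image of the canonical sheaf, so the canonical image is a scroll. After deformation, the monodromy forces all the summands to share this degree, and the canonical morphism becomes birational.

In degree $6$ we deform $A\times\PP^1$ to $\PP(\OO_A\oplus\alpha)$, with $\alpha\in\mathrm{Pic}^0(A)$. This is suggested by the elliptic ruled surfaces that arise in \cite{BGMR}.

For Theorem~\ref{C} we encode the multiplication of $\varphi_*\OO_X$ in a cubic form. In degree $6$ the form extends from $Y$ to a three-dimensional scroll. Unless $\varphi$ factors, the normality of $X$ forces that scroll to be nearly balanced, and then the whole cover extends.

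\subsection{Organization of this article}
Section~\ref{s2} contains the general results on $\varphi_*\OO_X$. Theorem~\ref{C} is proved in Section~\ref{s3}, Theorems~\ref{A} and~\ref{B} in Section~\ref{s4}, and Theorem~\ref{D} in Section~\ref{s5}. The constructions of Section~\ref{s4} can be read independently of the rest.

\medskip
\begin{center}\textit{Notations and conventions.}\end{center}
\begin{enumerate}
\item[1.] We work over $\mathbb C$. Projective bundles parametrize quotients. We often omit pullbacks from the notation.
\item[2.] A \emph{canonical cover} $\varphi:X\to Y$ is the canonical morphism, onto its image, of a projective surface with at worst canonical singularities and with $\omega_X$ ample and base point free. It \emph{deforms to a birational morphism} if $X$ has arbitrarily small deformations whose canonical morphism is birational onto its image.
\item[3.] A smooth scroll is written $p:Y=\PP(\cV)\to\PP^1$, with $\cV=\OO(a)\oplus\OO(b)$ and $a\ge b\ge1$. We denote by $H$ the hyperplane class and by $\ell$ the class of a fibre. We put $r=a+b$, $e=a-b$ and $C_0=H-a\ell$. Then $K_Y=-2H+(r-2)\ell$. For a canonical cover of $Y$ we have $r=p_g-2$, and we put $f=p\circ\varphi$.
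\end{enumerate}

\section{Results on the algebra of a canonical cover}\label{s2}

\subsection{The possible degrees}
The following is known in substance (see \cite{Be}, \cite{GP1}).

\begin{proposition}\label{degrees}
Let $\varphi:X\to Y$ be a canonical cover of degree $n$ of a surface of minimal degree, with $p_g\ge30$. Then $Y$ is a smooth scroll and $n\in\{2,4,6,8\}$.
\end{proposition}

\begin{proof}
We have $K_X^2=nr$ with $r=p_g-2\ge28$. The Bogomolov--Miyaoka--Yau inequality gives $nr\le9(r+3)$, so $n\le9$.

Suppose that $Y$ is a cone. On the minimal resolution of $X$ we have $K\sim rF+G$. Here $F$ moves in the pencil induced by the lines of $Y$, and $G\geq0$ is supported on the curves over the vertex, which are $(-2)$-curves. Hence $n=KF=rF^2+GF$, which forces $F^2=0$ and $GF=n$. A component $\Gamma$ of $G$ with $F\Gamma>0$ has multiplicity at most $n$. Then $0=K\Gamma\ge r-2n>0$, a contradiction.

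So $Y$ is a smooth scroll. Finally, $n=K_X\cdot\varphi^*\ell$ is even by adjunction.
\end{proof}

\subsection{The cubic form of a cover}
Let $\cL$ be a line bundle on a variety, and let $\cE$ be a vector bundle with a perfect symmetric pairing $\langle\ ,\ \rangle$ into $\cL$. Extend the pairing to
\[
\cA=\OO\oplus\cE\oplus\cL
\]
by making $\OO\oplus\cL$ a hyperbolic plane orthogonal to $\cE$. Call a structure of commutative algebra on $\cA$, with unit $1\in\OO$, \emph{admissible} if $\langle u,v\rangle=\langle uv,1\rangle$ for all $u,v\in\cA$ and the elements of $\cE$ have trace zero. Its \emph{cubic form} $c:S^3\cE\to\cL$ is $c(u,v,w)=\langle uv,w\rangle$.

The algebra $\cA=\varphi_*\OO_X$ of a canonical cover of a smooth scroll is of this kind, with $\cL=\omega_Y(-H)$. Indeed, $\varphi$ is flat, and duality gives $\theta:\cA\to\cL$ such that $\langle u,v\rangle=\theta(uv)$ is perfect. Moreover $\theta(1)\in H^0(\cL)=0$. Locally the trace is $\langle\delta,\cdot\rangle$ for some $\delta$, and $\langle\delta,1\rangle=n$. So $1$ and $\delta$ span a hyperbolic plane, whose orthogonal complement is $\cE=\ker\theta\cap\ker\tr$. The resulting splitting of the module $\cA$ is also in \cite{GP2} and \cite{DG}.

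For any cubic form $c$, define endomorphisms $c_u$ of $\cE$ by $\langle c_uv,w\rangle=c(u,v,w)$. We say that $c$ is \emph{harmonic} if $\tr c_u=0$ for all $u$. The tensor $\langle[c_u,c_v]w,z\rangle$ has the symmetries of a curvature tensor. We denote its totally trace-free part by $\Weyl(c)$.

\begin{lemma}\label{cubic}
\begin{enumerate}
\item The cubic form of an admissible algebra is harmonic.
\item If $\cE$ has rank $4$, then admissible structures correspond bijectively to harmonic cubic forms $c$ with $\Weyl(c)=0$.
\end{enumerate}
\end{lemma}

Part (2) is closely related to Dias's description of certain Gorenstein sextuple covers by the equations of the spinor variety \cite{Di1}, which he applied to $(1,3)$-polarized abelian surfaces \cite{Di2}. We give a direct proof of the version we need.

\begin{proof}
The statements are local, so let $\tau$ generate $\cL$ and use it to make the pairing scalar. Multiplication by $u\in\cE$ is self-adjoint, so it has the form
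\begin{equation}\label{mult}
m_u1=u,\qquad m_uv=\langle\beta u,v\rangle+c_uv+\langle u,v\rangle\tau,\qquad m_u\tau=\gamma(u)+\beta u,
\end{equation}
where $v\in\cE$, $\beta$ is a self-adjoint endomorphism of $\cE$ and $\gamma$ is a linear form. Thus $\tr m_u=\tr c_u$, which proves (1).

Now fix a harmonic $c$. We determine the pairs $(\beta,\gamma)$ for which the operators \eqref{mult} commute. The operator $R(u,v)=[m_u,m_v]$ is skew-adjoint and kills $1$. For $w\in\cE$, the $\cE$-component of $R(u,v)w$ is
\[
[c_u,c_v]w+\langle\beta v,w\rangle u-\langle\beta u,w\rangle v+\langle v,w\rangle\beta u-\langle u,w\rangle\beta v.
\]
The last four terms form the Kulkarni--Nomizu product of $\beta$ with the pairing. By the usual decomposition of curvature tensors, this expression vanishes identically for some $\beta$ if and only if $\Weyl(c)=0$, and then $\beta$ is unique. For that $\beta$ we have $R(u,v)w=\langle y(u,v),w\rangle\cdot 1$ and $R(u,v)\tau=-y(u,v)$, where
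\[
y(u,v)=c_v\beta u-c_u\beta v+\gamma(u)v-\gamma(v)u.
\]
Since $\tr y(u,\cdot)=3\gamma(u)-\tr(c_u\beta)$, we must take $\gamma(u)=\frac13\tr(c_u\beta)$.

With this choice $y=0$. To see it, apply the Jacobi identity for $m_u,m_v,m_w$ to $z\in\cE$ and take the $\cE$-component:
\[
\sum_{\text{cyclic in }u,v,w}\big(\langle y(u,v),z\rangle w+\langle w,z\rangle y(u,v)\big)=0.
\]
Contracting $w$ with $z$ gives $3y(u,v)=(\tr y(u,\cdot))v-(\tr y(v,\cdot))u=0$.

So the $m_u$ generate a commutative algebra of self-adjoint operators, for which $1$ is a cyclic vector. Evaluation at $1$ identifies this algebra with $\cA$ and gives the unique admissible structure with cubic form $c$.
\end{proof}

\subsection{Restriction to the ruling}
We shall use Fujita's theorem \cite{Fu}: for a fibration $h:X\to B$ over a smooth curve, $h_*\omega_{X/B}$ is nef.

\begin{lemma}\label{ruling}
Let $\varphi$ be a canonical cover of a smooth scroll, and suppose that $f$ has connected fibres. Then $q\le\frac n2-1$, and $\cE$ has a maximal isotropic subbundle $\cW(-H)$, where
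\[
\cW=\OO_{\PP^1}(-2)^{\oplus q}\oplus\OO_{\PP^1}(-1)^{\oplus(\frac n2-1-q)}.
\]
\end{lemma}

\begin{proof}
As $X$ has rational singularities, $R^1f_*\OO_X$ is locally free. So $h^0(\OO_F)=1$ for every fibre $F$, that is, $H^0(\cE|_\ell)=0$ for every line $\ell$ of the ruling. Since $\cE|_\ell\cong\cE^*|_\ell(-3)$, the bundle $\cE|_\ell$ is a sum of equally many copies of $\OO(-1)$ and $\OO(-2)$. Hence $\cW=p_*\cE(H)$ has rank $\frac n2-1$, and $\cW(-H)$ is a subbundle of $\cE$. It is isotropic because $\mathrm{Hom}(\OO(-2),\OO(-3))=0$.

We have $f_*\omega_X=\cV\oplus\cW$, so $h^0(\cW)=0$ and $h^1(\cW)=q$. By Fujita's theorem $\cW(2)$ is nef, which gives the stated splitting.
\end{proof}

\section{Quadruple and sextuple covers of surface scrolls}\label{s3}

In this section $n\in\{4,6\}$ and $p_g\ge30$. Thus $Y$ is a smooth scroll and $a\ge14$.

\subsection{Covers with disconnected fibres}

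\begin{proposition}\label{disconnected}
If the fibres of $f$ are disconnected, then $n=4$ and $a=b=m$, say. Moreover, $X$ is the fibre product of two double covers of $Y$, branched along divisors of classes $(2m+2)\ell$ and $6C_0+2\ell$, or $(2m+4)\ell$ and $6C_0$. These are the types $(2)_m$ and $(3)_m$.
\end{proposition}

\begin{proof}
Let $X\xrightarrow{h}B\xrightarrow{\nu}\PP^1$ be the Stein factorization of $f$, and let $s=\deg\nu\geq2$. If $h$ has fibres of genus $g$, then $n=s(2g-2)$, so $g=2$ and $s\le3$. Thus $X$ is a double cover of $Y_B=Y\times_{\PP^1}B$. Since $\omega_X$ is the pullback of $H$, the branch divisor $D$ has class $2(H-K_{Y_B})$, and $h_*\omega_X=\nu^*\cV$.

Write $\nu_*\OO_B=\OO\oplus\bigoplus\OO(-e_i)$. From $H^0(\nu^*\cV)=H^0(\cV)$ we get $e_i\ge a+1$, so $g(B)\ge(s-1)a$. Fujita's theorem gives $sb\ge2g(B)-2$. If $s=3$, these imply $a\le2$, which is false. So $s=2$ and $a\le g(B)\le b+1$. The class of $D$ is then the pullback of $6C_0+2(2a-b+1-g(B))\ell$.

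If $a=b+1$, this class is $6C_0+4\ell$, and $C_0^2=-1$. Then $D$ contains the pullback of $2C_0$, contradicting the normality of $X$. So $a=b=m$ and $g(B)\in\{m,m+1\}$. Finally, $H^0(\nu^*\OO(2))=H^0(\OO(2))$, so $D$ itself is pulled back from $Y$.
\end{proof}

\subsection{Quadruple covers}

\begin{proposition}\label{quadruple}
Let $n=4$ and suppose that $f$ has connected fibres. Then $q\le1$ and $e\le2-2q$. Put $L=H+(q+1)\ell$ and $M=-K_Y-(q+1)\ell$. In the total space of $M\oplus L$, with tautological coordinates $u,w$, the surface $X$ is given by
\begin{equation}\label{equations}
u^2=\beta_1,\qquad w^2=\beta_2+c_2u,
\end{equation}
where $\beta_1\in H^0(2M)$, $\beta_2\in H^0(2L)$ and $c_2\in H^0(2L-M)$. Conversely, every surface \eqref{equations} with canonical singularities is a canonical cover of $Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{ruling}, $\cE=M^{-1}\oplus L^{-1}$ with both summands isotropic. Let $u,w$ be local generators of these summands. By Lemma~\ref{cubic} (1), $c(u,u,w)=c(u,w,w)=0$. Then \eqref{mult} shows that $1,u,w,uw$ is a basis of $\cA$ and that
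\[
u^2=\beta_1+c_1w,\qquad w^2=\beta_2+c_2u,\qquad\text{with } c_1\in H^0(2M-L).
\]
We have
\[
2M=4C_0+(2e+2-2q)\ell,\qquad 2M-L=3C_0+(2e+1-3q-a)\ell.
\]
Every section of $jC_0+i\ell$ with $i<(j-1)e$ vanishes doubly along $C_0$. This applies to $c_1$, and also to $\beta_1$ if $e>2-2q$. In that case, if $z$ is a local equation of $C_0$, the function $u/z$ is integral over $\cA$ but not in $\cA$. This contradicts normality, so $e\le2-2q$. Then $2e+1-3q-a<0$, and $c_1=0$.

For the converse, adjunction gives $K_X=K_Y+M+L=H$, and none of $H-M$, $H-L$, $H-M-L$ is effective.
\end{proof}

\subsection{Sextuple covers}

\begin{proof}[Proof of Theorem~\ref{C}]
Part (1) follows from Propositions~\ref{disconnected} and~\ref{quadruple}. Let $n=6$ and $r\ge42$. By Proposition~\ref{disconnected} and Lemma~\ref{ruling}, $f$ has connected fibres and $q\le2$. We assume that (a) fails and prove (b).

\smallskip
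\noindent\underline{Step 1.} \emph{The bundle $\cE$ extends to a three-dimensional scroll.}
The subbundle $\cW(-H)$ locally has isotropic complements in $\cE$, and two of them differ by an alternating map. So $\cE$, with its pairing, is determined by a class in
\[
H^1\big(\textstyle\bigwedge^2(\cW(-H))\otimes\cL^{-1}\big)=H^1(H-(r+q)\ell)=H^1(\cV^*(-q))=\Ext^1(\cV,\OO(-q)).
\]
This class defines extensions, on $Y$ and on $\PP^1$ respectively,
\[
0\to\OO(-H)\to\mathcal G\to\OO(-2H+(r+q)\ell)\to0,\qquad 0\to\OO(-q)\to\cN\to\cV\to0.
\]
As $\cW$ has rank $2$, alternating maps become scalars under $\cW^*\cong\cW\otimes\det\cW^{-1}$. Hence $\cE\cong\cW\otimes\mathcal G$, with the product of the two determinant pairings.

Let $Z=\PP(\cN)$. It contains $Y$ as a divisor of class $H+q\ell$. Put $\Omega=\Omega_{Z/\PP^1}$ and $T=\Omega^*$. By the Euler sequence, $\Omega(H)|_Y$ is the pullback of the extension $\cN$ along $\Omega_{Y/\PP^1}(H)\to p^*\cV$. Therefore $\mathcal G\cong\Omega(q\ell)|_Y$. Put $\cU=\cW(q)=\OO^{\oplus q}\oplus\OO(-1)^{\oplus(2-q)}$. Then $\cE$, $\cL$ and the pairing are restricted from
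\[
\cE_Z=\cU\otimes\Omega,\qquad \cL_Z=\det\cU\otimes\det\Omega=\omega_Z(q\ell).
\]

\smallskip
\noindent\underline{Step 2.} \emph{The cubic form extends.}
The harmonic cubic forms on $\cE_Z$ are the sections of $S^3\cU^*\otimes S^3T\otimes\cL_Z$. On a fibre $\PP^2$ of $Z$ we have
\[
0\to\OO(-2)^{\oplus6}\to\OO(-1)^{\oplus10}\to (S^3T)(-4)\to0,
\]
so $(S^3T)(-4)$ has no cohomology. Hence $c$ extends uniquely from $Y$ to a harmonic form $c_Z$ on $Z$. By the Euler sequence again,
\[
c_Z\in H^0(\PP^1,\ S^3\cU^*\otimes\det\cU\otimes S^3\cN^*\otimes\det\cN).
\]
Write $\cN=\OO(d_1)\oplus\OO(d_2)\oplus\OO(d_3)$, with $d_1\ge d_2\ge d_3$ and $d_1+d_2+d_3=r-q$. Let $y_i$ be the corresponding coordinates on $Z$, and $\partial_i=\partial/\partial y_i$. The largest degree of a summand of $S^3\cU^*\otimes\det\cU$ is
\[
\mu=1,\ 2,\ 0\quad\text{for}\quad q=0,\ 1,\ 2\quad\text{respectively}.
\]
Thus $c_Z$ is a cubic in the $\partial_i$, and
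\begin{equation}\label{monomials}
\partial_i\partial_j\partial_k\ \text{ occurs in $c_Z$ only if }\ d_i+d_j+d_k\le d_1+d_2+d_3+\mu.
\end{equation}
Put $\delta=d_1-d_2$ and $\delta'=d_1-d_3$.

\smallskip
\noindent\underline{Step 3.} \emph{We have $\delta\le\mu$.}
Otherwise $c_Z$ has degree at most $1$ in $\partial_1$, by \eqref{monomials}. Let $D=\{y_1=0\}$. This divisor meets $Y$, and differs from $Y$ because its class is $H-d_1\ell$. The vector fields $\partial_2$, $\partial_3$ and $y_1\partial_1$ are tangent to $D$. Therefore $c_Z$ is a regular harmonic cubic form on $\cE'=\cU\otimes\Omega(\log D)$, with values in $\cL_Z(D)$. The pairing of $\cE'$ into $\cL_Z(D)$ is perfect.

Restrict these data to $Y$. The Weyl tensor vanishes off $D$, hence everywhere. By Lemma~\ref{cubic}, $\OO_Y\oplus\cE'|_Y\oplus\cL(D)$ is a coherent algebra that agrees with $\cA$ off $D$ and contains $\cA$ strictly. This contradicts the normality of $X$.

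\smallskip
\noindent\underline{Step 4.} \emph{We have $\delta'\le2\delta+\mu$.}
Otherwise $3d_2>d_1+d_2+d_3+\mu$, so $\partial_3$ divides $c_Z$ by \eqref{monomials}. At the generic point of $Y$, the form $c$ then vanishes on the isotropic plane $P=\cU\otimes\ker\partial_3$. For $u,v\in P$ we get $c_uv\in P^\perp=P$ and $\langle u,v\rangle=0$. By \eqref{mult}, $\mathbb C(Y)\oplus P$ is a subfield of $\mathbb C(X)$ of degree $3$ over $\mathbb C(Y)$. This is case (a).

\smallskip
\noindent\underline{Step 5.} \emph{We have $\Weyl(c_Z)=0$.}
This tensor vanishes on $Y$, and it is a section of
\begin{equation}\label{weyl}
\Big(S^4\cU^*\otimes(\det\cU)^{2}\ \oplus\ S^4T\otimes(\det\Omega)^{2}\Big)\otimes\cL_Z^{-1}.
\end{equation}
The sections $\Sigma$ of $Z\to\PP^1$ given by maps $\cN\to\OO(d_1)$ that are the identity on the first summand cover $\{y_1\ne0\}$. They satisfy
\[
T|_\Sigma=\OO(\delta)\oplus\OO(\delta'),\qquad \cL_Z^{-1}\cdot\Sigma=\delta+\delta'+2-q,\qquad Y\cdot\Sigma=\tfrac13(r+2q+\delta+\delta').
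\]
By Steps 3 and 4, $\delta'-\delta\le2\mu$ and $\delta+\delta'\le4\mu$. So the summands of \eqref{weyl} on $\Sigma$ have degree at most $4\mu+\delta+\delta'+2-q$. This is less than $Y\cdot\Sigma$ as soon as $r>20\mu+6-5q$. The right side is at most $41$. Hence $\Weyl(c_Z)$ vanishes on every $\Sigma$.

\smallskip
\noindent\underline{Step 6.} \emph{The threefold.}
By Lemma~\ref{cubic}, $c_Z$ defines a finite flat Gorenstein cover $V\to Z$ in which the preimage of $Y$ is $X$. By duality, $\omega_V$ is the pullback of $\omega_Z\otimes\cL_Z^{-1}=\OO(-q\ell)$.

Let $A$ be a general fibre of $V\to\PP^1$. The direct image of $\OO_A$ on $\PP^2$ is $\OO\oplus\Omega^{\oplus2}\oplus\OO(-3)$. So $A$ is connected, $\omega_A=\OO_A$ and $h^1(\OO_A)=2$. The curve $X\cap A$ is a smooth ample Cartier divisor. Hence $A$ has isolated singularities and is normal.

The minimal resolution $A'$ has $q(A')\ge2$ and $K_{A'}=-E$, with $E\ge0$ exceptional. Suppose that $E\ne0$. Then $A'$ is ruled over a curve of genus $q(A')$, and some component $E_0$ of $E$ dominates that curve. The restriction $H^1(\OO_{A'})\to H^1(\OO_{E_0})$ is then injective. But it kills the nonzero subspace $H^1(\OO_A)$, a contradiction. So $E=0$, the surface $A'$ is abelian, and $A=A'$. As $(X\cap A)^2=6$, the polarization has type $(1,3)$.

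If $q=2$, then $\mu=\delta=\delta'=0$. So $Z=\PP^2\times\PP^1$, the form $c_Z$ has constant coefficients, and $V=A\times\PP^1$.
\end{proof}

\section{Deformations of covers of scrolls to birational morphisms}\label{s4}

\subsection{Two families of fibred surfaces}
We treat $n=4$ and $n=8$ together. Put $s=1$ if $n=4$ and $s=3$ if $n=8$. Let $t$ be the coordinate on $\PP^1$, and fix distinct numbers $t_1=0,t_2,t_3$. Let $\epsilon=(\epsilon_1,\dots,\epsilon_s)$ vary in a small polydisc $\Delta$ around $0$, which we shrink when necessary. Set
\[
\lambda=\begin{pmatrix}t&\epsilon_1&\cdots&\epsilon_s\\ \epsilon_1&t_1&&\\ \vdots&&\ddots&\\ \epsilon_s&&&t_s\end{pmatrix},\qquad
\xi=(y,w_1,\dots,w_s)^{\mathsf T},\qquad z_i=\xi^{\mathsf T}\lambda^i\xi,
\]
where the entries not shown are zero. Over $\mathbb A^1\times\Delta$ consider the following equations, in which $u$ has weight $2$:
\begin{align}
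n=4:&\qquad z_0=(t^2+1)x^2+\epsilon_1u,\quad u^2=x^4+z_1^2 &&\text{in }\PP(1,1,1,2),\label{four}\\
n=8:&\qquad z_0=0,\quad z_1=0,\quad z_2=x^2 &&\text{in }\PP^4.\label{eight}
\end{align}
Near $t=\infty$ use the coordinates $(x,y,w_1/t,u/t)$ if $n=4$, and $(x/t,y,w_j/t)$ if $n=8$. In these coordinates each equation, divided by $t^2$, is regular at $\infty$. This defines a family $\mathcal S\to\PP^1\times\Delta$ of fibred surfaces $g_\epsilon:S_\epsilon\to\PP^1$.

\begin{lemma}\label{central}
The surface $S_0$ has canonical singularities. The projection to $(x:y)$ makes it a finite Galois cover of $Y=\mathbb F_0$ with group $\mathbb Z_2^{\oplus2}$ if $n=4$, and of $Y=\mathbb F_1$ with group $\mathbb Z_2^{\oplus3}$ if $n=8$.
\end{lemma}

\begin{proof}
For $n=4$ the equations are
\begin{equation}\label{S0}
w_1^2=(t^2+1)x^2-y^2,\qquad u^2=x^4+t^2y^4.
\end{equation}
The only singularity of the first branch curve is a node at $t=\infty$, $x=0$. Those of the second are two tacnodes, at $t=x=0$ and at $t=\infty$, $y=0$. Neither curve passes through a singular point of the other. They meet where $x=1$, $y^2=t^2+1$ and $t(t^2+1)=\pm i$. These are $12$ distinct points, and the intersection number is $12$, so the intersections are transverse. Hence $S_0$ has only points of types $A_1$ and $A_3$.

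For $n=8$ put $P_j(T)=\prod_{i\ne j}(T-t_i)$. The equations \eqref{eight} are equivalent to
\begin{equation}\label{Pj}
\xi^{\mathsf T}P_j(\lambda)\,\xi=x^2\qquad(j=1,2,3).
\end{equation}
For $\epsilon=0$ they read $P_j(t_j)w_j^2=x^2-P_j(t)y^2$. View $Y$ as the blow-up at $(1:0:0)$ of the plane with coordinates $(x:y:ty)$. The branch curves are three smooth conics that avoid this point. Any two of them are simply tangent at one point, where $x=0$, and the third conic does not pass through it. Their remaining intersections are two points over $t=\infty$, where all three meet with distinct tangents. Over each of these five points, eliminating variables leaves one equation in three variables with nondegenerate quadratic part. So $S_0$ has only nodes.
\end{proof}

In particular, the fibres of $\mathcal S\to\PP^1\times\Delta$ are complete intersection curves and the family is flat. Adjunction gives $\omega_{S_\epsilon}=\OO(1)$. Hence $\cF=g_{\epsilon*}\omega_{S_\epsilon}$ is the bundle of linear forms:
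\[
\cF=\cF_x\oplus\cQ,\qquad \cQ=\OO\cdot y\oplus\bigoplus_{j=1}^s\OO(-1)\cdot w_j.
\]
The summand $\cF_x$, spanned by $x$, is $\OO$ if $n=4$ and $\OO(-1)$ if $n=8$. The formulas
\[
y\mapsto ty+\textstyle\sum\epsilon_jw_j,\qquad w_j\mapsto\epsilon_jy+t_jw_j
\]
show that $\lambda$ defines a map $\cQ\to\cQ(1)$.

\subsection{Twisting by a local involution}
Choose a disc $U\subset\mathbb A^1$ whose closure avoids the $t_j$ and the critical values of $g_0$. Then $\mathcal S$ is smooth over $U\times\Delta$. There $\lambda$ has a simple eigenvalue close to $t$. Its spectral projector $\Pi$ is holomorphic in $(t,\epsilon)$, is symmetric and commutes with $\lambda$. So $2\Pi-1$ preserves every $z_i$. Letting it fix $x$ and $u$, we obtain an involution $\iota$ of $\mathcal S$ over $U\times\Delta$.

For $\epsilon=0$, the involution $\iota$ changes the signs of the $w_j$ and belongs to the Galois group of $S_0\to Y$. For all $\epsilon$ it fixes the equations and has determinant $(-1)^s=-1$. It therefore acts on $\cF$ by the negative of its action on linear forms. Write $\cF|_U=\cF^+\oplus\cF^-$ for the eigenspaces. Then $\cF^-$ is the sum of $\cF_x$ and a line subbundle of $\cQ$.

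Let $\sigma(t)$ be a polynomial of degree $2k$ with simple zeros, all in a smaller concentric disc $U'$. Let $\widehat U\to U$ be the double cover $v^2=\sigma(t)$. Over $U\times\Delta$ form the quotient
\[
(\mathcal S\times_U\widehat U)\big/(\iota,\ v\mapsto-v).
\]
The function $\sigma$ has a square root on the annulus $U\smallsetminus\overline{U'}$. Choosing one identifies the quotient with $\mathcal S$ over this annulus. Glue the quotient to the part of $\mathcal S$ over $\PP^1\smallsetminus\overline{U'}$. The result is a proper flat family $\mathcal X\to\Delta$ of fibred surfaces $f_\epsilon:X_\epsilon\to\PP^1$.

\begin{theorem}\label{twist}
Let $k\ge1$ if $n=4$, and $k\ge6$ if $n=8$.
\begin{enumerate}
\item $X_0$ is a Galois canonical cover of degree $n$ of a smooth scroll, with the invariants of Table~\ref{table}.
\item Let $\epsilon$ be small and let $J=\{j:\epsilon_j\ne0\}$. If $n=4$ and $J\neq\emptyset$, the canonical morphism of $X_\epsilon$ is birational. If $n=8$, it has degree $2^{3-|J|}$.
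\end{enumerate}
\end{theorem}

\begin{proof}
\noindent\underline{Step 1.} \emph{The direct image of the canonical sheaf.}
The involution of the smooth surface $S_\epsilon\times_U\widehat U$ has at most isolated fixed points. So $X_\epsilon$ has at most nodes over $U$, and its $2$-forms there are the invariant $2$-forms upstairs. Since $dt/v$ generates $\omega_{\widehat U}$, the bundle $f_{\epsilon*}\omega_{X_\epsilon}$ is obtained by gluing
\[
\cF\ \text{ on }\ \PP^1\smallsetminus\overline{U'}\qquad\text{to}\qquad\cF^+\oplus v^{-1}\cF^-\ \text{ on }\ U.
\]
We denote this modification by a superscript $\sigma$. It applies to any direct summand of $\cF$ that is preserved by $\iota$ over $U$. As $v$ has winding number $k$ on the annulus, it raises the degree by $k$ times the rank of the anti-invariant part. In particular, $\cF_x^\sigma=\cF_x(k)$.

\smallskip
\noindent\underline{Step 2.} \emph{The central fibre.}
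By Lemma~\ref{central} and Step 1, $X_0$ has canonical singularities. The Galois group of $S_0\to Y$ is abelian and contains $\iota$, so it acts on $X_0$ with quotient $Y$. The sheaf $\omega_{S_0}$ is the pullback of the tautological bundle of $Y=\PP(\cV_0)$, where $\cV_0=\cF_x\oplus\OO\cdot y$, and $\cV_0|_U=\cF^-$. By Step 1, $\omega_{X_0}$ is the pullback of the tautological bundle of $\PP(\cV_0(k))$, and
\[
f_{0*}\omega_{X_0}=\cV_0(k)\oplus\OO(-1)^{\oplus s}.
\]
Here $\cV_0(k)$ is $\OO(k)^{\oplus2}$ if $n=4$, and $\OO(k-1)\oplus\OO(k)$ if $n=8$. This proves (1). For small $\epsilon$ it follows that $X_\epsilon$ has canonical singularities and ample canonical bundle, so it is projective. Its canonical system is base point free because $p_g$ is constant.

\smallskip
\noindent\underline{Step 3.} \emph{The splitting type for $\epsilon\ne0$.}
Let $\cQ_J$ be spanned by $y$ and the $w_j$ with $j\in J$. It is preserved by $\lambda$ and $\iota$, and
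\[
f_{\epsilon*}\omega_{X_\epsilon}=\cF_x(k)\oplus\cQ_J^\sigma\oplus\OO(-1)^{\oplus(s-|J|)}.
\]
The bundle $\cQ_J^\sigma$ has rank $|J|+1$ and degree $k-|J|$. Since $\lambda$ commutes with $\iota$, it induces a map $\cQ_J^\sigma\to\cQ_J^\sigma(1)$, with characteristic polynomial
\[
(T-t)\prod_{j\in J}(T-t_j)-\sum_{j\in J}\epsilon_j^2\prod_{i\in J\smallsetminus\{j\}}(T-t_i).
\]
This polynomial is linear in $t$, and its two coefficients are coprime in $\mathbb C[T]$. It is therefore irreducible over $\mathbb C(t)$. So $\lambda$ preserves no proper nonzero subbundle of $\cQ_J^\sigma$, as in the theory of spectral curves \cite{BNR}.

Write $\cQ_J^\sigma=\bigoplus\OO(b_i)$ with $b_0\ge\dots\ge b_{|J|}$. If $b_i>b_{i+1}+1$, then $\lambda$ preserves $\OO(b_0)\oplus\dots\oplus\OO(b_i)$. Hence consecutive $b_i$ differ by at most $1$. If the last one were negative, we would have
\[
k-|J|\le-1+0+\dots+(|J|-1),\qquad\text{that is,}\qquad k<\tfrac12|J|(|J|+1).
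\]
This contradicts the hypothesis on $k$. Thus $\cQ_J^\sigma$ is globally generated.

\smallskip
\noindent\underline{Step 4.} \emph{The degree.}
The sections of $\cF_x(k)$ show that $t$ is a rational function on the canonical image. By Step 3, the canonical morphism restricts on a general fibre to the projection to the coordinates $x$, $y$ and $w_j$ $(j\in J)$. So the canonical degree equals the degree of this projection.

If $n=4$ and $\epsilon_1\neq0$, the first equation in \eqref{four} eliminates $u$, and the projection embeds the fibre as a plane quartic. If $n=8$ and $j\notin J$, then \eqref{Pj} expresses $w_j^2$ as a quadratic form in the retained coordinates. The sign changes of these $w_j$ are automorphisms of the fibre. So the projection has degree $2^{3-|J|}$.
\end{proof}

\subsection{Covers of degree $(d+1)!$}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $(A,L)$ be a general abelian variety of dimension $d$ with a polarization of type $(1,\dots,1,d+1)$. Then $|L|$ is base point free \cite{DHS}, and it defines a finite morphism $\psi:A\to\PP^d$ of degree $L^d=(d+1)!$. Let $Y\subset\PP^d\times\PP^1$ be a general divisor of bidegree $(1,m)$. Its preimage $X\subset A\times\PP^1$ is smooth and connected. We have $Y=\PP(\cV)$, where
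\[
0\to\OO(-2)\to\OO(m-2)^{\oplus(d+1)}\to\cV\to0.
\]
The bundle $\cV$ is ample, and $\omega_X=(L\boxtimes\OO(m-2))|_X$ is the pullback of $\OO_{\PP(\cV)}(1)$. The adjunction sequence gives
\[
p_g(X)=(d+1)(m-1)+h^1(\omega_{A\times\PP^1})=(d+1)(m-1)+1=h^0(\cV).
\]
So $X\to Y$ is the canonical morphism, and $Y$ is a smooth rational normal scroll.

We claim that $\psi_x:a\mapsto(\psi(a),\psi(a+x))$ is birational onto its image for general $x\in A$. First, $\psi$ is invariant under no nonzero translation. Otherwise it would factor through an isogeny of degree greater than $1$, and $L$ would be the pullback of an ample bundle with at least $d+1$ sections, contradicting $h^0(L)=d+1$. Now fix $a$. There are finitely many $a'\ne a$ with $\psi(a')=\psi(a)$, and for general $x$ none of them satisfies $\psi(a'+x)=\psi(a+x)$. So $(x,a)\mapsto(x,\psi_x(a))$ is generically injective, which proves the claim.

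For $\alpha\in\mathrm{Pic}^0(A)$ put $P_\alpha=\PP(\OO_A\oplus\alpha)$. The space
\[
H^0(P_\alpha,\OO(m)\otimes L)=\bigoplus_{j=0}^mH^0(L\otimes\alpha^j)
\]
has constant dimension. Hence $X\subset P_0$ extends to a family of smooth divisors $X_\alpha\subset P_\alpha$ for $\alpha$ near $0$. By adjunction, $\omega_{X_\alpha}$ is the restriction of $\OO(m-2)\otimes L\otimes\alpha$. The sections of this bundle on $P_\alpha$ form
\[
\bigoplus_{j=1}^{m-1}H^0(L\otimes\alpha^j).
\]

Take $\alpha$ general, and let $L\otimes\alpha$ be the translate of $L$ by $x$. The summands $j=1$ and $j=2$ define the maps $a\mapsto\psi(a+x)$ and $a\mapsto\psi(a+2x)$. By the claim, the ratios of sections within each of these two summands together generate $\mathbb C(A)$. The ratio of a section of the second summand to a section of the first is a coordinate on the general fibre of $P_\alpha\to A$. Now $X_\alpha$ dominates $A$ and is not one of the two distinguished sections of $P_\alpha$. So these functions restrict to $X_\alpha$ and generate its function field. Hence the canonical morphism of $X_\alpha$ is birational.
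\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Proposition~\ref{degrees}, $n\in\{2,4,6,8\}$. If $n=2$, every deformation has $K^2=2p_g-4<3p_g-7$, so its canonical map is not birational by Castelnuovo's inequality. The first and third rows of Table~\ref{table} are given by Theorem~\ref{twist}. The second is Theorem~\ref{B} with $d=2$, where $q=2$ by the Lefschetz theorem.
\end{proof}

\section{Moduli components of quadruple covers of surface scrolls}\label{s5}

\begin{proposition}\label{persist}
Let $X$ be as in Proposition~\ref{quadruple}. Suppose that on no line of the ruling is $\beta_1$ zero or the fourth power of a linear form. Then the involution $\iota:w\mapsto-w$ extends to all small deformations of $X$, and their canonical morphisms factor through it.
\end{proposition}

\begin{proof}
Let $\rho:X\to X_1=\{u^2=\beta_1\}$ be the quotient by $\iota$. It is flat, and $\rho_*\OO_X=\OO\oplus L^{-1}$. The surface $X_1$ is a normal hypersurface, so $\Omega_{X_1}$ is torsion free and we have an exact sequence
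\[
0\to\rho^*\Omega_{X_1}\to\Omega_X\to\Omega_{X/X_1}\to0.
\]
The group $\Ext^1(\Omega_{X/X_1},\OO_X)=H^0(L^{2}|_{\{w=0\}})$ is fixed by $\iota$. So the anti-invariant part of $\Ext^1(\Omega_X,\OO_X)$ injects into
\[
\Ext^1(\Omega_{X_1},L^{-1})=H^1(\Omega_{X_1}(H))^*.
\]

We show that this group vanishes. Pushing forward to $Y$ gives $H^1(X_1,H+j\ell)=0$ for $j\ge-2$. Consider
\[
0\to\OO_{X_1}(-2\ell)\to\Omega_{X_1}\to\Omega_{X_1/\PP^1}\to0.
\]
The natural map $\Omega_{X_1/\PP^1}\to\omega_{X_1/\PP^1}=\OO((1-q)\ell)$ has kernel of finite length. Its cokernel is $\OO_\Xi$, where $\Xi$ is the critical scheme of $X_1\to\PP^1$. It is therefore enough to show that $H^0(Y,H+(1-q)\ell)\to H^0(\OO_\Xi)$ is surjective.

The scheme $\Xi$ is finite. It maps isomorphically onto the subscheme of $Y$ where $\beta_1$ and its derivative along the ruling vanish. If $q=1$, then $\beta_1\in H^0(\mathbb F_0,4C_0)$ and $\Xi$ is empty. If $q=0$, then $\Xi$ has length $2M\cdot(2M+K_{Y/\PP^1})=12$. By hypothesis it meets each line of the ruling in length at most $2$. So $\cV(1)\to p_*\OO_\Xi$ is surjective. The summands of its kernel have degree at least $b-11$, and $b\ge13$ because $r\ge28$ and $e\le2$. Hence the kernel has no $H^1$, as required.

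Thus $\iota$ acts trivially on the tangent space to the Kuranishi space of $X$. The Kuranishi family is universal since $H^0(T_X)=0$. So $\iota$ acts on this family and, having finite order, acts trivially on its base. It acts by $-1$ on $H^0(\omega_X)$, and hence on the canonical sections of all nearby surfaces.
\end{proof}

The hypothesis on $\beta_1$ cannot be dropped. The quadruple covers of Theorem~\ref{twist} have $\beta_1=x^4+t^2y^4$, by \eqref{S0}.

\begin{proof}[Proof of Theorem~\ref{D}]
(1) By Theorem~\ref{C}, either $X$ is of type $(2)_m$ or $(3)_m$, or it is given by \eqref{equations} with $q=1$. In the first case every deformation of $\varphi$ factors through a double cover, by \cite[Theorem 3.1]{BGMR}. In the second case the divisor of $\beta_1$ consists of four disjoint sections of the ruling, so Proposition~\ref{persist} applies.

(2) Write $p_g=2k+2$, and let $X_\epsilon$ be the family of Theorem~\ref{twist} with $n=4$. Let $\mathcal M'$ be an irreducible component of the moduli space containing this family. Having a base point free and birational canonical system is a Zariski open condition, so it holds for the general member of $\mathcal M'$.

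The covers \eqref{equations} with $q=0$ and $a=b=k$ are parametrized by an open subset of the vector space of triples $(\beta_1,\beta_2,c_2)$. By Theorem~\ref{C}, $X_0$ is one of them. Let $\mathcal M''$ be an irreducible component containing this irreducible family. Fourth powers have codimension $3$ among binary quartics, so a general $\beta_1\in H^0(4C_0+2\ell)$ satisfies the hypothesis of Proposition~\ref{persist}. Hence the canonical morphism is not birational on a nonempty subset of $\mathcal M''$ that is open in the classical topology. It is then not birational for the general member of $\mathcal M''$. Thus $\mathcal M'\ne\mathcal M''$, and both contain $[X_0]$.
\end{proof}

Our results do not classify the covers of degree $8$, and they do not produce canonical embeddings. Two questions therefore remain.

\begin{question}
\begin{enumerate}
\item What are the canonical covers of degree $8$ of smooth scrolls with large $p_g$?
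\item Can a canonical cover of a surface of minimal degree with large $p_g$ deform to an embedding?
\end{enumerate}
\end{question}

\end{document}
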